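\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathsf h}
\newcommand{\am}{\mathsf a}
\newcommand{\G}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large\bf Stretched Exponential Tail Asymptotics\\ --- Random Walks in the Orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the stationary tails of reflecting random walks in $\Z_+^d$ for which every admissible step to a neighbour has positive probability. In the quarter plane, a light tail is a geometric sequence multiplied by one of four powers of $n$. We show that no classification by powers exists for $d\ge4$. On a non-empty open set of walks in $\Z_+^4$, the geometric decay of the boundary, joint and marginal probabilities is multiplied by a factor $\exp(-\Theta(n^{1/3}))$. More generally, for every real $\gamma\in(0,1)$ there is a geometrically ergodic walk for which this factor is $\exp(-n^{\gamma+o(1)})$. The least dimension in which the exponent $\gamma$ occurs lies between $1/(1-\gamma)$ and $6/(1-\gamma)$.
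\end{abstract}

\section{Introduction}

Reflecting random walks in the orthant $\Z_+^d$ are the basic Markov models for networks of $d$ queues. Their stationary distributions can rarely be computed, so much of the theory concerns tails. For non-singular walks of genus 1 in the quarter plane, Li and Zhao~\cite{LZ} showed by the kernel method that the boundary, marginal and joint probabilities along a coordinate direction satisfy
\begin{equation}\label{eq:classical}
 a_n\sim Cn^{\kappa}z^{-n},
\end{equation}
where $\kappa\in\{-3/2,-1/2,0,1\}$ and $C$ may depend on the parity of $n$. Results of the same form in two dimensions include those of Borovkov and Mogul'skii~\cite{BM}, Foley and McDonald~\cite{FM05}, Dai and Miyazawa~\cite{DM}, and Ozawa and Kobayashi~\cite{OK}.

Networks usually have more than two queues. Fayolle, Iasnogorodski and Malyshev~\cite{FIM}, in a passage recalled in \cite{LZ}, already singled out higher dimensions as the main interest of asymptotic problems. The extension of the two-dimensional methods is discussed by Miyazawa~\cite{Mi}, and it was carried out for a three-node Brownian tandem queue by Dai, Dawson and Zhao~\cite{DDZ}. As Zhao's survey~\cite{Zh} explains, the kernel method looks for an answer of the form \eqref{eq:classical}, since this is what a Tauberian-like theorem delivers. The first question in higher dimensions is therefore whether \eqref{eq:classical} remains true, at least for typical parameters and with $\kappa$ allowed to be any real number.

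The general results in dimension $d$ are too coarse to decide this. The large deviation principles of Dupuis and Ellis~\cite{DE} and Ignatiouk-Robert~\cite{IR05} ignore factors $e^{o(n)}$. The undecidability results of Gamarnik~\cite{Ga} use walks in which most transitions are forbidden. Powers $n^\kappa$ with non-classical $\kappa$ were obtained for polling models by Duffield~\cite{Du}, but these still have the form \eqref{eq:classical}.

The purpose of this paper is to answer the question in the negative, and to determine which stretched exponents can appear. All our walks are geometrically ergodic and give positive probability to every admissible step. We prove three results.
\begin{description}
\item[(1)] On a non-empty \emph{open} set of walks in $\Z_+^4$, the boundary, joint and marginal probabilities satisfy $z^{-n}e^{-Cn^{1/3}}\le a_n\le z^{-n}e^{-cn^{1/3}}$ for large $n$ (Theorem~\ref{thm:open}).
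\item[(2)] For \emph{every} $\gamma\in(0,1)$, some walk of dimension at most $6/(1-\gamma)$ has $a_n=z^{-n}\exp(-n^{\gamma+o(1)})$ (Theorem~\ref{thm:all}).
\item[(3)] No walk of dimension less than $1/(1-\gamma)$ has this property (Theorem~\ref{thm:converse}).
\end{description}
The first two are the main results. The third shows that the dimension in (2) has the right order.

The mechanism is as follows. While the first coordinate climbs to $n$, three other coordinates circle around the boundary of an octant. We call this motion a clock. At the exponential scale, the size of the circuit is free: the value of $z$ adjusts itself so that the size has no drift. Each turn, however, costs a constant factor. A circuit of size $L$ makes about $n/L$ turns, and reaching that size has probability about $e^{-L^2/n}$. The best choice is $L=n^{2/3}$, which gives the exponent $1/3$. Larger exponents come from clocks that restart other clocks, and smaller ones from clocks whose size has heavy-tailed fluctuations.

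Several ingredients have earlier sources. Walks that spiral around the octant appear in the ergodicity theory of Fayolle, Malyshev and Menshikov~\cite{FMM}. Spiral large deviation paths were studied by Liang and Hasenbein~\cite{LH} and Foley and McDonald~\cite{FM24}, and closed paths were related to the essential spectral radius by Ignatiouk-Robert~\cite{IR06}. The balance leading to $1/3$ is known for trees penalized by their height; see Durhuus and \"Unel~\cite{DU} and Addario-Berry \textit{et al.}~\cite{ACMU}. We twist along a coordinate as in McDonald~\cite{Mc}, and we use minima of exponentials in the manner of Dupuis and Wang~\cite{DW}. The proof of (3) adapts the path-cutting idea of Burago~\cite{Bu}; see also Alexander~\cite{Al}. We know of no earlier stretched exponential correction for the walks considered here.

Section~2 describes the model, and Section~3 reduces the problem to estimates for a matrix in one dimension less. Clocks are studied in Section~4. Results (1), (2) and (3) are proved in Sections~5, 6 and 7, with one lemma deferred to the appendix. Section~8 contains examples and open questions.

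\section{Description of the Random Walk}

We write $|x|=\max_i|x_i|$, $e_i$ for the unit vectors and $\one=(1,\dots,1)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

A \emph{face} of $\Z_+^d$ is the set of points having a given set of non-zero coordinates. A step $v\in\{-1,0,1\}^d$ is \emph{admissible} at $x$ if $x+v\in\Z_+^d$. All matrices on $\Z_+^d$ below are non-negative and supported on admissible steps. Such a matrix $K$ is \emph{homogeneous} if $K(x,x+v)$ depends only on $v$ and the face of $x$. It is \emph{elliptic} if its entries at admissible steps are bounded away from zero. A \emph{random walk} is a homogeneous stochastic matrix $P$. For $d=2$ this is the model of \cite{LZ}.

\begin{assumption}\label{as1}
The random walk is elliptic.
\end{assumption}

\begin{assumption}\label{as2}
The return time to the origin has a finite exponential moment.
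\end{assumption}

The random walks on $\Z_+^d$ form a product of finitely many simplices, and Assumption~\ref{as1} describes its interior. Open sets of walks refer to this space. Let $\pi$ be the stationary distribution. We write a state as $(n,y)$ with \emph{level} $n\in\Z_+$ and $y\in\Z_+^{d-1}$, and put $\pi^{(1)}_n=\sum_y\pi_{n,y}$.

\begin{definition}
A walk satisfying Assumptions~\ref{as1} and \ref{as2} has \emph{correction exponent} $\gamma\in(0,1)$ if there is $z>1$ such that
\[
 a_n=z^{-n}\exp\bigl(-n^{\gamma+o(1)}\bigr)
\]
for $a_n=\pi_n^{(1)}$ and for $a_n=\pi_{n,y}$ with any fixed $y$. The exponent is \emph{sharp} if each of these sequences satisfies $z^{-n}e^{-Cn^\gamma}\le a_n\le z^{-n}e^{-cn^\gamma}$ for all large $n$.
\end{definition}

A sequence of this kind does not satisfy \eqref{eq:classical} for any choice of the constants.

We will use the \emph{draining walk} $Q_\eps$ on $\Z_+^m$. With probability $1-\eps$ it decreases every positive coordinate by one. Otherwise it takes a uniformly chosen admissible step.

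\section{Reduction to a Matrix in One Dimension Less}

Consider an elliptic walk on $\Z_+\times\Z_+^m$. Let $A_j(y,y')$ be the transition probability from $(n,y)$ to $(n+j,y')$ for $n\ge1$, and define
\[
 K_z=z^{-1}A_{-1}+A_0+zA_1 .
\]
For a matrix $K$ on $\Z_+^m$ and $\gamma\in(0,1)$, we consider two properties, required for all $t\ge0$ and all $y$:
\[
 \mathrm U(\gamma):\ \ K^t1(y)\le CB^{|y|}e^{-ct^\gamma};
 \qquad\qquad
 \mathrm L(\gamma):\ \ K^t(0,0)\ge e^{-Ct^\gamma}.
\]
Here $B\ge1$ is a constant.

\begin{remark}\label{rem:start}
If $K$ is substochastic with admissible entries at least $1/B$, it is enough to check $\mathrm U(\gamma)$ at $y=0$. Indeed, $K^t1(0)\ge K^{t+|y|}1(0)\ge B^{-|y|}K^t1(y)$.
\end{remark}

\begin{lemma}\label{lem:greedy}
Let $\gamma>0$, $u_0=1$, $u_1>0$ and $u_{k+n}\ge u_ku_n$. If for every large $n$ some $k\in[cn,n]$ has $u_k\ge e^{-Cn^\gamma}$, then $u_n\ge e^{-C'n^\gamma}$ for all $n$.
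\end{lemma}

\begin{proof}
Subtract such a $k$ from $n$, and repeat until the remainder is bounded. The remainders decrease geometrically, so their $\gamma$-th powers have sum $O(n^\gamma)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that Assumptions~\ref{as1} and \ref{as2} hold, that $z>1$, and that
\begin{equation}\label{eq:transfer}
 zA_1\ge0.9\,K_z,\qquad \sum_y\pi_{0,y}B^{|y|}<\infty .
\end{equation}
\textbf{1.} If $K_z$ satisfies $\mathrm U(\gamma)$ with this $B$, then $\pi_n^{(1)}\le z^{-n}e^{-cn^\gamma}$ for large $n$.

\noindent\textbf{2.} If $K_z$ satisfies $\mathrm L(\gamma)$, then $\pi_{n,y}\ge z^{-n}e^{-Cn^\gamma}$ for each fixed $y$ and large $n$.
\end{lemma}

\begin{proof}
\textbf{1.} Decompose a stationary path ending at level $n$ at its last visit to level 0. The next step leads to level 1. The remaining $t\ge n-1$ steps raise the level by $n-1$. Hence
\[
 \pi_n^{(1)}\le z^{-(n-1)}\sum_y\pi_{0,y}\max_{|y'-y|\le1}\sum_{t\ge n-1}K_z^t1(y'),
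\]
and the claim follows.

\textbf{2.} Start at $(1,0)$. Let $z^{-n}u_n$ be the probability that level $n+1$ is reached before level 0, and is first reached at $(n+1,0)$. Then $u_{k+n}\ge u_ku_n$.

Give a step from $y$ to $y'$ with level increment $j$ the weight $z^jA_j(y,y')$. Fix a path of $y$ from 0 to 0 of length $t$. After normalization, the level increments along it are independent, and each equals 1 with probability at least $0.9$. Let $S_l$ be their partial sums, and compare with the $\pm1$ walk of parameter $0.9$. The event $\{\min_l S_l<0\}$ has probability at most $1/9$. The event $\{S_t\le\max_{l<t}S_l\}$ has probability at most $1/5$, and $\{S_t<t/2\}$ has probability $o(1)$. Thus $\sum_{t/2\le k\le t}u_k\ge\frac12K_z^t(0,0)$ for large $t$. Lemma~\ref{lem:greedy} gives $u_n\ge e^{-Cn^\gamma}$.

Counting visits during an excursion from the origin gives $\pi_{n+1,0}\ge cz^{-n}u_n$. Ellipticity gives $\pi_{n,y}\ge c^{|y|}\pi_{n,0}$.
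\end{proof}

\begin{lemma}\label{lem:realize}
Let $K$ be a homogeneous elliptic matrix on $\Z_+^m$ and let $B\ge1$. There are an elliptic walk $P^\circ$ on $\Z_+^{m+1}$ and $z_0>1$ with $K_{z_0}=K$, such that Assumption~\ref{as2} and \eqref{eq:transfer} hold for all $(P,z)$ near $(P^\circ,z_0)$.
\end{lemma}

\begin{proof}
Let $Q=Q_\eps$ with $\eps=1/(20B)$. For large $z_0$, put
\[
 A_0=\frac K{z_0},\qquad A_1=\frac{z_0(K-A_0)-(Q-A_0)}{z_0^2-1},\qquad A_{-1}=Q-A_0-A_1 .
\]
Then $K_{z_0}=K$. As $z_0\to\infty$ we have $z_0A_1\to K$ and $A_{-1}\to Q$. So the three matrices are elliptic, and the first inequality in \eqref{eq:transfer} is strict at admissible entries. At level 0, go up according to $A_1$ and stay according to $Q-A_1$.

Let $\Phi(n,y)=2^n+(2B)^{|y|}$. For large $z_0$ we have $P^\circ\Phi\le0.6\,\Phi+C$. Hence $P\Phi\le0.7\,\Phi+C$ for all $P$ near $P^\circ$. By the geometric drift criterion \cite[Chapter~15]{MT}, Assumption~\ref{as2} holds and $\pi\Phi<\infty$.
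\end{proof}

\section{Clocks in the Octant}

\subsection{Definition and basic estimates}

Indices of coordinates in $\Z_+^3$ are taken modulo 3. Define
\[
 \h(x)=\min_ix_i,\qquad \bar x=x-\h(x)\one,\qquad \am(x)=\bar x_1+\bar x_2+\bar x_3 .
\]
We call $\h$ the \emph{height} and $\am$ the \emph{amplitude}. The octant is the disjoint union of the origin, the interior $\{\h>0\}$, and the sets $F_i=\{x_i>0,\ x_{i-1}=0\}$ for $i=1,2,3$. The \emph{regular step} is $0$ at the origin, $-\one$ in the interior, and $e_{i+1}-e_i$ on $F_i$. Regular steps preserve the amplitude. They lead to the boundary and then around a triangle.

Let $\mathcal A$ be the union of the three axes, including the origin. Put $F_i^\circ=F_i\setminus\mathcal A$ and
\[
 W_i=\{x:\min(x_i,x_{i+1})\ge2x_{i-1}+3\},\qquad W=W_1\cup W_2\cup W_3 .
\]
Every point of $W_i$, and every neighbour of such a point, satisfies $\min(x_i,x_{i+1})\ge2x_{i-1}$.

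\begin{definition}
A \emph{clock} is a Markov chain $X_s$ on $\Z_+^3$ with steps in $\{-1,0,1\}^3$ that always takes the regular step with probability at least $1-\eps$. It need not be homogeneous in space or time. Throughout, $\eps$ is smaller than a suitable absolute constant.
\end{definition}

We realize a clock by \emph{flagging} its steps independently with probability $\eps$, in such a way that unflagged steps are regular. For $M\ge1$, let $\G(T,M)$ be the event that every interval of $\ell$ steps in $[0,T]$ contains at most $2\eps\ell+M$ flags, for all $\ell$. Since $1+\eps\le2^{2\eps}$, Markov's inequality gives
\begin{equation}\label{eq:good}
 \P\bigl(\G(T,M)^c\bigr)\le T^22^{-M}.
\end{equation}
On $\G(T,M)$ we have the following \emph{drift rule}. Let $f$ be a function whose change in one step is bounded by an absolute constant. If $f$ decreases by at least $1/3$ at every unflagged step of an interval of length $\ell$, then it decreases by at least $\ell/4-CM$ over the interval. Suppose instead that this decrease is known for the unflagged steps from $\{f>0\}$. Applying the rule after the last time at which $f\le0$, we get
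\begin{equation}\label{eq:rule}
 f(X_s)\le\bigl(f(X_0)-s/4\bigr)_++CM,\qquad s\le T.
\end{equation}
The constants $C$ here are absolute. For example, \eqref{eq:rule} applies to $f=\h$.

\begin{lemma}\label{lem:leg}
\textbf{1.} Start a clock at $x\in W_i$ with $x_{i-1}=0$. Let $\nu$ be the first time at which the $i$-th coordinate equals 3. With probability at least $0.9$, we have $\nu\le2x_i$ and $X_s\in W_i$ for all $s\le\nu$. In that case coordinate $i-1$ vanishes at time $\nu$.

\noindent\textbf{2.} From any $x$, a clock visits $\mathcal A$ before time $8(1+|x|)$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that, for every $s$, at most $s/4$ of the first $s$ steps are flagged. Its complement has probability at most $\sum_{s\ge1}2^s\eps^{s/4}$, which is small.

\textbf{1.} Let $\zeta$ be the exit time from $W_i$. A regular step from $W_i$ decreases $x_i$ by 1 and increases $x_{i+1}-2x_{i-1}$ by 1. On $\mathcal E$, therefore, $\min(\nu,\zeta)\le2x_i$, and $x_{i+1}-2x_{i-1}\ge3$ up to and including time $\zeta$.

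If moreover $\zeta\le\nu$, then $3\le x_i<2x_{i-1}+3$ at time $\zeta$. Let $u<\zeta$ be the last time at which $x_{i-1}=0$, and let $x_i=3+l$ at that time, where $l\ge1$. Then $\zeta-u\ge j:=\lceil l/3\rceil$. Since $x_{i-1}$ stays positive, at least half of the $j$ steps after $u$ are flagged. For a given $u$, such a flag pattern has conditional probability at most $(2\sqrt\eps)^j$. The expected number of times before $\zeta$ with $x_i=3+l$ is at most 2, because the shifted event $\mathcal E$ prevents a return to this value. Hence
\[
 \P(\mathcal E,\ \zeta\le\nu)\le2\sum_{l\ge1}(2\sqrt\eps)^{\lceil l/3\rceil},
\]
which is small.

\textbf{2.} On $\mathcal E$, the boundary is reached by time $2|x|$, at a point of norm at most $3|x|$. Suppose this point lies in $F_i$. If its $i$-th coordinate is at most 5, at most five regular steps lead to $\mathcal A$. Otherwise use three regular steps, then part 1, and then three more regular steps.
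\end{proof}

Let $N_t$ be the number of times $s<t$ with $X_s\in\mathcal A$. Applying part 2 to consecutive intervals of length $8\lceil L+1\rceil$ gives, for $L\ge1$,
\begin{equation}\label{eq:ticks}
 \E\,2^{-N_t}\le\P\Bigl(\max_{s\le t}|X_s|\ge L\Bigr)+Ce^{-ct/L}.
\end{equation}
The next lemma controls the first term.

\begin{lemma}\label{lem:growth}
Let $X$ be a clock started at 0 and let $r\in(0,\infty)^3$. Let $R_s$ be an adapted process with bounded increments and $|R_s-\ip r{X_s}|\le C(1+\h(X_s))$. Suppose that, whenever $X_s\in W$, the conditional mean of $R_{s+1}-R_s$ equals $D_s$, where $(D_s)$ is deterministic and bounded. There are constants, depending only on $r$ and these bounds, with the following property. If $1\le L\le t$ and $\sum_{u\le s<u'}D_s\le cL$ for all $u<u'\le t$, then
\[
 \P\Bigl(\max_{s\le t}|X_s|\ge L\Bigr)\le Ct^2e^{-cL^2/t}.
\]
\end{lemma}

\begin{proof}
Put $M=\delta L^2/t\le\delta L$, where $\delta$ is a small constant. We may assume $M\ge1$, since otherwise the bound is trivial. By \eqref{eq:good} we may work on $\G(t,M)$, where $\h\le CM$ throughout. If $|X_s|$ reaches $L$, there is a time interval on which $|X_s|\ge c_1L$ and over which $R_s$ increases by at least $c_1L$. Here $c_1$ depends only on $r$.

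Cut this interval into $O(t/L)$ windows of length at most $c_1L/2$. In each window some coordinate $x_i$ stays at least $c_1L/2$. At a time of the window with $X_s\notin W$, the second smallest coordinate is less than $2\h+3$. So both $x_{i+1}$ and $x_{i-1}$ are at most $CM$ at that time. On the other hand, $x_{i+1}-x_{i-1}-\h$ increases by 1 at every regular step with $x_i>0$. By the drift rule, the first and last times outside $W$ in the window differ by at most $CM$.

The total time outside $W$ is therefore at most $CMt/L=C\delta L$. For small $\delta$ and $c$, the martingale part of $R_s$ must increase by at least $c_1L/2$ over the interval. Azuma's inequality and a union bound over the endpoints finish the proof.
\end{proof}

For lower bounds we join passages from one axis to the next. We view a substochastic matrix as a killed Markov chain, and events for this chain include survival.

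\begin{lemma}\label{lem:chain}
Let $K$ be an elliptic substochastic matrix on $\Z_+^3\times\Z_+^m$, $m\ge0$. Let $r\in(0,\infty)^3$, $0<\beta<1$ and $0\le\kappa<1$. Suppose that the following holds for each $i$, each sign and all large $n$. Starting from $(ne_i,0)$, with probability at least $e^{-Cn^\kappa}$, the chain is at some stopping time in $[n/2,3n]$ in a state $(n'e_{i+1},0)$ with
\[
 cn^\beta\le\pm(r_{i+1}n'-r_in)\le Cn^\beta .
\]
Then $K$ satisfies $\mathrm L\bigl((1-\beta+\kappa)/(2-\beta)\bigr)$.
\end{lemma}

\begin{proof}
Walk from the origin to $(n_0e_1,0)$, where $n_0$ is a large constant. Make passages with sign $+$ until $\ip rx\ge L$. Then make passages with sign $-$ until $\ip rx<r_1n_0$, and walk back to the origin.

At most $C2^{j(1-\beta)}$ passages start with $\ip rx\in[2^j,2^{j+1})$, and at least $cL^{1-\beta}$ start with $\ip rx\ge L/2$. By the strong Markov property, the whole journey succeeds with probability at least $\exp(-CL^{1-\beta+\kappa})$. Its duration lies in $[cL^{2-\beta},CL^{2-\beta}]$. So $K^t(0,0)\ge\exp(-CL^{1-\beta+\kappa})$ for some $t$ in this range. Apply Lemma~\ref{lem:greedy} to $u_t=K^t(0,0)$.
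\end{proof}

\subsection{Critical clocks}

\begin{definition}
A time-homogeneous elliptic clock is \emph{critical} if there are $r\in(0,\infty)^3$ and $r^{(1)},r^{(2)},r^{(3)}\in\R^3$ with the following properties. The vector $r^{(i)}$ agrees with $r$ in coordinates $i$ and $i+1$, and the mean step from every point of $W_i$ is orthogonal to $r^{(i)}$.
\end{definition}

For a critical clock, put
\begin{equation}\label{eq:R}
 R(x)=\ip rx+\sum_i\bigl(r^{(i)}_{i-1}-r_{i-1}\bigr)\min\Bigl\{x_{i-1},\ \bigl(\min(x_i,x_{i+1})-x_{i-1}\bigr)_+\Bigr\}.
\end{equation}
This function is Lipschitz, and $|R(x)-\ip rx|\le C\h(x)$. It equals $\ip{r^{(i)}}x$ when $\min(x_i,x_{i+1})\ge2x_{i-1}$. So Lemma~\ref{lem:growth} applies with $R_s=R(X_s)$ and $D_s=0$.

\begin{lemma}\label{lem:tilt}
Let $0\le\gamma<1$ and $\beta=(1+\gamma)/2$. Start a critical clock at $(n-3)e_i+3e_{i+1}$, with $n$ large. For each sign, with probability at least $e^{-Cn^\gamma}$, the event of Lemma~\ref{lem:leg}-1 occurs and $n^\beta\le\pm\ip r{X_\nu-X_0}\le Cn^\beta$.
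\end{lemma}

\begin{proof}
Let $\lambda=bn^{\beta-1}$, where $b$ is a large constant. On $W_i$, multiply the probability of the step $v$ by $\exp(\pm\lambda\ip{r^{(i)}}v)$ and normalize. For large $n$ the result is a clock with $2\eps$ in place of $\eps$. By ellipticity, the new drift of $\pm\ip{r^{(i)}}{X_s}$ on $W_i$ lies in $[c\lambda,C\lambda]$.

Under the new law, the event of Lemma~\ref{lem:leg}-1 has probability at least $0.9$, and on it $n-6\le\nu\le2n$. With probability at least $0.9$, the martingale part of $\ip{r^{(i)}}{X_s}$ stays within $C\sqrt n$ of its initial value up to time $2n$. Coordinate $i-1$ vanishes at times 0 and $\nu$, so $r^{(i)}$ may be replaced by $r$ there. For large $b$, the required event thus has new probability at least $0.8$.

The normalizing constants are at least 1, by Jensen's inequality. Hence on this event the density of the new law, up to time $\nu$, is at most $\exp(C\lambda n^\beta)\le\exp(Cn^\gamma)$.
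\end{proof}

\begin{proposition}\label{prop:third}
Let $P$ be the transition matrix of a critical clock. Let $q:\Z_+^3\to[c,1]$ satisfy $q=1$ on $W$ and $q\le1/2$ on $\mathcal A$. Then $K(x,x')=q(x)P(x,x')$ satisfies $\mathrm U(1/3)$ and $\mathrm L(1/3)$.
\end{proposition}

\begin{proof}
For $\mathrm U(1/3)$, use \eqref{eq:ticks} and Lemma~\ref{lem:growth} with $L=t^{2/3}$, and then Remark~\ref{rem:start}. For $\mathrm L(1/3)$, start at $ne_i$. Take three regular steps, apply Lemma~\ref{lem:tilt} with $\gamma=0$, and take three more regular steps. There is no killing in $W_i$. So Lemma~\ref{lem:chain} applies with $\beta=1/2$ and $\kappa=0$.
\end{proof}

\section{Tail Asymptotics on an Open Set in Dimension Four}

Criticality is an equality constraint on a clock. We now show that, for an open set of walks, it is enforced by the choice of the decay rate $z$ and a change of measure.

\subsection{A reference matrix}

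We define a homogeneous elliptic matrix $K^\circ$ on $\Z_+^3$, invariant under cyclic permutations of the coordinates. Fix a small $\eps$.

In the interior, give every step $v\ne-\one$ the weight $k(v)=\eps$. Choose $k(-\one)=2-O(\eps)$ so that $\sum_vk(v)2^{v_{i-1}}=1$ for each $i$. The law $k(v)2^{v_{i-1}}$ has mean $-\one+O(\eps)$. This mean is orthogonal to $w^{(i)}=e_i+e_{i+1}-\omega e_{i-1}$ for some $\omega=2+O(\eps)$.

On $F_i^\circ$, give $v$ the weight $2^{-v_{i-1}}\bigl[(1-\eps)1_{\{v=e_{i+1}-e_i\}}+\eps\mu_i(v)\bigr]$. Here $\mu_i$ is a law charging all admissible steps, with mean $\frac\omega4(e_i+e_{i+1})+\frac12e_{i-1}$. The mean of the law in brackets is also orthogonal to $w^{(i)}$.

On $\mathcal A$, give the regular step the weight $1/4$ and all other admissible steps the weight $\eps$.

\begin{proposition}\label{prop:robust}
There are a neighbourhood of $K^\circ$ among homogeneous matrices, a continuous function $H^*$ on it, and a constant $B_0$, with the following properties.

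\noindent\textbf{1.} $H^*(K^\circ)=0$, and $H^*$ strictly increases when all admissible entries strictly increase.

\noindent\textbf{2.} If $H^*(K)=0$, then $\widehat K(x,x')=2^{\ip\one{x-x'}}K(x,x')$ satisfies $\mathrm L(1/3)$, and $\mathrm U(1/3)$ with $B=B_0$.
\end{proposition}

\begin{proof}
\textbf{1.} Let $\phi_0(\vartheta)$ and $\phi_i(\vartheta)$ denote $\log\sum_vK(x,x+v)e^{\ip\vartheta v}$ for $x$ in the interior and in $F_i^\circ$, respectively. These functions are strictly convex. For $K=K^\circ$ and $\vartheta=(\log2)e_{i-1}$, we have
\[
 \phi_0=\phi_i=0,\qquad \partial_{i-1}\phi_0<0<\partial_{i-1}\phi_i .
\]
Apply the implicit function theorem for $K$ near $K^\circ$ and $\theta$ in a small closed ball $\Theta$ around $0\in\R^3$. It gives a vector $\vartheta^{(i)}(\theta)$ near $(\log2)e_{i-1}$ which agrees with $\theta$ in coordinates $i$ and $i+1$, and at which $\phi_0=\phi_i$. Call the common value $H_i(\theta)$. By convexity and the signs of the derivatives,
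\begin{equation}\label{eq:minmax}
 H_i(\theta)=\min\bigl\{\max(\phi_0,\phi_i)(\vartheta):\ \vartheta_i=\theta_i,\ \vartheta_{i+1}=\theta_{i+1}\bigr\}.
\end{equation}
Differentiation gives $\nabla H_i=a\nabla\phi_0+(1-a)\nabla\phi_i$, where $a\in(0,1)$ makes coordinate $i-1$ vanish. We have $a=O(\eps)$. So $\nabla H_i=e_{i+1}-e_i+O(\eps)$, with coordinate $i-1$ exactly zero. Define
\[
 H^*(K)=\min_{\theta\in\Theta}\max_iH_i(\theta).
\]
This function is continuous, and its monotonicity follows from \eqref{eq:minmax}.

Take $K=K^\circ$. Since $\nabla H_i(0)$ is orthogonal to $w^{(i)}$, it is a multiple of $e_{i+1}-e_i$. By symmetry, $\sum_i\nabla H_i(0)=0$. Freeze $a$ at its value for $\theta=0$. Strict convexity of $a\phi_0+(1-a)\phi_i$ gives $H_i(\theta)\ge\ip{\nabla H_i(0)}\theta$, strictly unless $\theta_i=\theta_{i+1}=0$. Summing over $i$ shows that $\max_iH_i(\theta)>0$ for $\theta\ne0$. Thus $H^*(K^\circ)=0$. It also follows that, for $K$ near $K^\circ$, the minimum is attained at an interior point $\theta^*$ of $\Theta$.

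\textbf{2.} At $\theta^*$, some convex combination of the gradients of the maximal $H_i$ vanishes. By the form of these gradients, all three must take part. Hence $H_i(\theta^*)=H^*(K)=0$ for every $i$, and some $r\ne0$ is orthogonal to all three gradients. The signs of the gradients force the coordinates of $r$ to have a common strict sign, which we take positive.

Let $r^{(i)}$ be the derivative of $\vartheta^{(i)}$ at $\theta^*$ in the direction $r$. It agrees with $r$ in coordinates $i$ and $i+1$. At $\vartheta^{(i)}(\theta^*)$ we have
\begin{equation}\label{eq:crit}
 \ip{\nabla\phi_0}{r^{(i)}}=\ip{\nabla\phi_i}{r^{(i)}}=\ip{\nabla H_i(\theta^*)}r=0 .
\end{equation}
Put
\[
 \psi_i(x)=\exp\ip{\vartheta^{(i)}(\theta^*)}x=\exp\bigl(\ip{\theta^*}x+\delta_ix_{i-1}\bigr),\qquad\psi=\min_i\psi_i ,
\]
where each $\delta_i$ is close to $\log2$. Then $\psi=\psi_i$ wherever $\min(x_i,x_{i+1})\ge2x_{i-1}$. Moreover $K\psi_i=\psi_i$ in the interior and on $F_i^\circ$. So $q=K\psi/\psi$ satisfies $q\le1$ outside $\mathcal A$ and $q=1$ on $W$. On $\mathcal A$ we have $q\le\frac14e^{2|\theta^*|}+O(\eps)\le\frac12$.

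Let $P(x,x')=K(x,x')\psi(x')/K\psi(x)$. Under $K$, regular steps have weight at least $1/5$ and other steps have weight $O(\eps)$. Ratios of $\psi$ at neighbouring points are bounded by an absolute constant. Hence $P$ is an elliptic clock, with $C\eps$ in place of $\eps$. Its mean step on $W_i$ is $\nabla\phi_0$ or $\nabla\phi_i$, so it is critical by \eqref{eq:crit}.

Proposition~\ref{prop:third} now applies to $qP$. Since $\psi(x)\ge2^{-\ip\one x}$,
\[
 \widehat K^t(0,0)=(qP)^t(0,0),\qquad \widehat K^t1(x)\le2^{\ip\one x}\psi(x)\,(qP)^t1(x).
\]
The growth of $\psi$ and the lower bound on the admissible entries of $qP$ are uniform near $K^\circ$. Remark~\ref{rem:start} therefore gives a uniform $B_0$.
\end{proof}

\subsection{The open set}

\begin{theorem}\label{thm:open}
There is a non-empty open set of random walks on $\Z_+^4$, each of which satisfies Assumptions~\ref{as1} and \ref{as2} and has sharp correction exponent $1/3$.
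\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:realize} to $\widehat{K^\circ}$ and $B_0$, obtaining $(P^\circ,z_0)$. For $(P,z)$ nearby, write $K_z=\widehat K$ and put $F(P,z)=H^*(K)$. The function $F$ is continuous and $F(P^\circ,z_0)=0$. By \eqref{eq:transfer},
\[
 z\,\partial_zK_z=zA_1-z^{-1}A_{-1}\ge0.8\,K_z .
\]
So $F(P^\circ,z_0-\delta)<0<F(P^\circ,z_0+\delta)$ for a small $\delta>0$. These inequalities persist for all $P$ near $P^\circ$. For each such $P$, there is therefore $z\in(z_0-\delta,z_0+\delta)$ with $F(P,z)=0$. Proposition~\ref{prop:robust} and Lemma~\ref{lem:transfer} give the result.
\end{proof}

\begin{remark}
For these walks, $\sum_n\pi_{n,0}x^n$ has radius of convergence $z$, and all its derivatives converge absolutely on $|x|=z$. No derivative blows up at the dominant singularity. The Tauberian-like theorems of \cite{LZ} therefore cannot apply, however the kernel equation is generalized.
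\end{remark}

\section{Tail Asymptotics with an Arbitrary Exponent}

A \emph{marked walk} is an elliptic random walk $P$ on $\Z_+^m$, not necessarily positive recurrent, together with a union $\mathcal M$ of faces. Its killed matrix is $K=qP$, where $q=1/2$ on $\mathcal M$ and $q=1$ elsewhere. This matrix is homogeneous and elliptic. We say that the marked walk satisfies $\mathrm U(\gamma)$ or $\mathrm L(\gamma)$ if $K$ does. In this section $N_t$ counts the visits to the marked set before time $t$, so that $K^t1(y)=\E_y2^{-N_t}$.

The \emph{standard clock} is the following random walk on $\Z_+^3$. Unflagged steps are regular. In a flagged step the coordinates move independently. A zero coordinate moves by $0$ or $1$ with equal probabilities. A positive coordinate moves by $-1,0,1$ with probabilities $\frac18,\frac14,\frac58$.

A flagged step has mean $\frac12\one$. So the standard clock is critical, with $r=\one$ and $r^{(i)}=\one-3e_{i-1}$. With marked set $\mathcal A$, it satisfies $\mathrm U(1/3)$ and $\mathrm L(1/3)$ by Proposition~\ref{prop:third}.

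\subsection{Raising the exponent}

Given a marked walk $(P,\mathcal M)$ on $\Z_+^m$, we define its \emph{extension} $(X,Y)$ on $\Z_+^3\times\Z_+^m$. The component $X$ is the standard clock. We say that it is \emph{on} when $x_1x_2>0$, that is, in the interior and on $F_1^\circ$. Given the current state, the two components step independently. The component $Y$ uses $P$ when $X$ is on, and the draining walk $Q_\eps$ otherwise. The new marked set is
\[
 (\mathcal A\times\Z_+^m)\cup(F_1^\circ\times\mathcal M).
\]
Thus $Y$ runs for a third of each turn and is then emptied.

We attach independent flags of probability $\eps$ to the steps of $Y$, and let them indicate the uniform steps whenever $Q_\eps$ is used. A step of the pair is flagged if either component is flagged. Then \eqref{eq:good} and the drift rule hold for the pair, with $2\eps$ in place of $\eps$ in the definition of $\G$. Consider
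\begin{equation}\label{eq:f}
 f(x,y)=|y|+2\h(x)-\tfrac43\bar x_2-\tfrac23\bar x_3 .
\end{equation}
If $f>0$ and $\h=0$, then $y\ne0$. So an unflagged step from $\{f>0\}$ changes $f$ by at most
\[
 1-2,\qquad 1-\tfrac43,\qquad -1+\tfrac43-\tfrac23,\qquad -1+\tfrac23,\qquad -1
\]
when $x$ is in the interior, in $F_1$, in $F_2$, in $F_3$ and at the origin, respectively. Hence \eqref{eq:rule} applies to $f$.

Call $1+\max(|x|,|y|)$ the \emph{size} of a state.

\begin{lemma}\label{lem:block}
Let $(P,\mathcal M)$ satisfy $\mathrm U(\gamma)$. Start the extension at a state of size $n$, and put $T=100n$. Let $\chi$ be the indicator that the size at time $T$ exceeds $n/2$. Then $\E[2^{-N_T}\chi]\le Ce^{-cn^\gamma}$.
\end{lemma}

\begin{proof}
We may take $n$ large. Put $M=\delta n^\gamma$, where $\delta$ is small, and $\ell=\lfloor n/20\rfloor$. By \eqref{eq:good} we may work on $\G(T,M)$.

\textbf{Step 1.} We show that if $\chi=1$, there is $u\le T-\ell$ such that
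\begin{equation}\label{eq:run}
 x_3=0\text{ and }|y|\le CM\text{ at time }u,\qquad X\text{ is on throughout }[u,u+\ell].
\end{equation}
By \eqref{eq:rule}, from time $12n$ onwards we have
\begin{equation}\label{eq:burn}
 \h\le CM,\qquad |y|\le\tfrac43(\bar x_2+\bar x_3)+CM .
\end{equation}
The amplitude changes only at flagged steps, so it varies by at most $n/100$ on $[0,T]$. If it is initially at most $n/4$, then \eqref{eq:burn} gives $\chi=0$. We may therefore assume that $n/5\le\am\le3n$ throughout.

Define a continuous, positively homogeneous, piecewise linear function $g$ on the boundary of the octant as follows. It vanishes on the second axis. Along each triangle it has slope 1 in the direction of the regular step, except on the middle third of the side in $F_1$, where it has slope $-8$. Then $-\am/3\le g\le7\am/3$. The function $g(\bar x)-\h(x)$ increases by 1 at each regular step, unless $x_1,x_2\ge\am/3-1\ge n/16$. Its oscillation on $[30n,70n]$ is at most $8n+CM$. By the drift rule, there is a time $s^*\in[30n,70n]$ with $x_1,x_2\ge n/16$.

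Consider the maximal interval around $s^*$ on which $X$ is on. It continues for at least $n/16-1$ steps after $s^*$. Every regular step in it decreases $x_1$. By the drift rule and \eqref{eq:burn}, it begins at a time $s_0>12n$. At time $s_0$ we have $\min(x_1,x_2)=1$. If $x_1=1$, the interval would have length at most $CM$; so $x_2=1$. Within $CM$ further steps the height vanishes, say at time $u$. At that time $x_3=0$ and $x_2\le CM$. Now \eqref{eq:burn} gives \eqref{eq:run}.

\textbf{Step 2.} Let $Z_0=0$. Let $Z_{s+1}=Z_s+1$ at a flagged step of the clock, and $Z_{s+1}=(Z_s-1)_+$ otherwise. We claim that, for every finite deterministic set $S$ of times,
\begin{equation}\label{eq:thin}
 \E\,2^{-\#\{s\in S:\,Z_s=0\}}\le(3/4)^{|S|}\le2^{-|S|/3}.
\end{equation}
Put $w(j)=\eps^{-j/2}1_{\{j>0\}}$. Then $\E_jw(Z_1)\le2\sqrt\eps\,w(j)+\sqrt\eps$. Hence $\E_jw(Z_s)\le\frac12\max(w(j),1)$ for all $s\ge1$. By the Markov property, $Z$ is positive at all times of a given set $S'$ with probability at most $2^{-|S'|}$. Expanding $\prod_{s\in S}\bigl(\frac12+\frac121_{\{Z_s>0\}}\bigr)$ proves \eqref{eq:thin}.

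\textbf{Step 3.} Fix $u$, condition on the past, and restart time at $u$. On the event \eqref{eq:run}, for the next $\ell$ steps, $Y$ agrees with a $P$-chain $Y'$ independent of the clock, and $x_3\le Z_s$. Let $S=\{s<\ell:Y'_s\in\mathcal M\}$. Each $s\in S$ with $Z_s=0$ is a visit of the extension to its marked set. Let $K$ be the killed matrix of $(P,\mathcal M)$. By \eqref{eq:thin} and Jensen's inequality, the contribution of this $u$ is at most
\[
 \max_{|y|\le CM}\bigl(K^\ell1(y)\bigr)^{1/3}\le C\exp(C\delta n^\gamma-cn^\gamma).
\]
These constants do not depend on $\delta$. Choose $\delta$ small and sum over $u$.
\end{proof}

\begin{proposition}\label{prop:raise}
Let $\gamma\in(0,1)$ and $\gamma^+=(1+\gamma)/(3-\gamma)$.

\noindent\textbf{1.} If a marked walk satisfies $\mathrm U(\gamma)$, then its extension satisfies $\mathrm U(\gamma^+)$.

\noindent\textbf{2.} If a marked walk satisfies $\mathrm L(\gamma)$, then its extension satisfies $\mathrm L(\gamma^+)$.
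\end{proposition}

\begin{proof}
\textbf{1.} In the setting of Lemma~\ref{lem:block}, Lemma~\ref{lem:leg}-2 also gives $\E2^{-N_T}\le3/4$. Hence, for a small $c_1>0$ and every initial state,
\[
 \E\bigl[2^{-N_T}\exp(c_1n^\gamma\chi)\bigr]\le1 .
\]
For large $n$ this follows from the two bounds together. For bounded $n$ it follows by decreasing $c_1$.

Start at the origin. Put $\sigma_0=0$ and $\sigma_{j+1}=\sigma_j+100n_j$, where $n_j$ is the size at time $\sigma_j$. Let $\chi_j=1_{\{n_{j+1}>n_j/2\}}$. Then $2^{-N_{\sigma_j}}\exp(c_1\sum_{l<j}n_l^\gamma\chi_l)$ is a supermartingale. Let $J$ be the first index with $\sigma_J\ge t/2$. Since $n_{l+1}\le n_l/2+101n_l\chi_l$,
\[
 \frac t{200}\le\sum_{l<J}n_l\le2+202\sum_{l<J}n_l\chi_l .
\]
Let $L=t^{2/(3-\gamma)}$, with $t$ large. On $\G(t,L)\cap\{\max_{s\le t}|X_s|<L\}$, all sizes up to time $t$ are at most $CL$, by \eqref{eq:rule} and \eqref{eq:f}. On this event $\sigma_J\le t$ and $\sum_{l<J}n_l^\gamma\chi_l\ge ctL^{\gamma-1}$. Optional stopping, \eqref{eq:good} and Lemma~\ref{lem:growth} give
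\[
 \E\,2^{-N_t}\le e^{-ctL^{\gamma-1}}+t^22^{-L}+Ct^2e^{-cL^2/t}.
\]
Finally, $tL^{\gamma-1}=L^2/t=t^{\gamma^+}\le L$.

\textbf{2.} We verify the hypothesis of Lemma~\ref{lem:chain} with $\beta=(1+\gamma)/2$ and $\kappa=\gamma$. From $(ne_i,0)$, take three regular steps while keeping $y=0$. Then require the event of Lemma~\ref{lem:tilt}.

If $i=1$, the clock is on and outside $\mathcal A$ until $\nu$. Given its path, the probability of surviving with $Y_\nu=0$ is at least $K^\nu(0,0)\ge e^{-Cn^\gamma}$, where $K$ is the killed matrix of the original walk.

If $i\ne1$, there is no killing before $\nu$. Require also $\G(2n,C'n^\gamma)$. For large $C'$, this removes at most half of the probability. While $X\in W_i$, the function $|y|+2\h$ decreases by at least 1 at every unflagged step at which it is positive. So $|Y_\nu|\le Cn^\gamma$.

In both cases, at most $Cn^\gamma$ prescribed steps bring $y$ to 0 and move $x$ by three regular steps to the next axis. Their probability is at least $e^{-Cn^\gamma}$. The exponent given by Lemma~\ref{lem:chain} is $\gamma^+$.
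\end{proof}

\subsection{Exponents below one third}

We use the following known result, due to Aspandiiarov, Iasnogorodski and Menshikov \cite{AI,AIM}; see also da Costa, Menshikov and Wade~\cite{CMW}. Consider an elliptic walk on $\Z_+^2$ with zero drift in the interior. Apply a linear map that makes its interior covariance the identity. Let $\xi$ be the angle of the resulting wedge. Let $\varphi_1,\varphi_2\in(-\pi/2,\pi/2)$ be the angles between the boundary drifts and the inward normals, counted positively towards the vertex. If $\alpha=(\varphi_1+\varphi_2)/(2\xi)>0$, then the entrance time into a large ball, from any sufficiently distant point, has tail $t^{-\alpha+o(1)}$.

By irreducibility, the return time $\tau$ to the origin then satisfies
\begin{equation}\label{eq:tau}
 \P(\tau>t)=t^{-\alpha+o(1)}.
\end{equation}
An interior correlation close to $-1$ gives $\xi<\pi/4$, and the angles $\varphi_1,\varphi_2$ can be chosen freely. So every $\alpha\in(1,2)$ occurs.

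\begin{proposition}\label{prop:small}
For every $\gamma_0\in(0,1/3)$, some marked walk on $\Z_+^5$ satisfies $\mathrm U(\gamma)$ for all $\gamma\in(0,\gamma_0)$ and $\mathrm L(\gamma)$ for all $\gamma\in(\gamma_0,1)$.
\end{proposition}

\begin{proof}
Choose $\alpha\in(1,2)$ with $\gamma_0=(\alpha-1)/(2\alpha-1)$. Let $Y$ be a walk on $\Z_+^2$ satisfying \eqref{eq:tau}, started at 0. Let $\tau_1,\tau_2,\dots$ be its excursion lengths and $\mu=\E\tau$. Put
\[
 b_s=\frac{\mu1_{\{Y_s=0\}}-1}{8\mu},\qquad S_s=8\mu\sum_{u<s}b_u .
\]
At the $j$-th return of $Y$ to 0, we have $S=\sum_{l\le j}(\mu-\tau_l)$. During an excursion, $S$ rises by $\mu-1$ and then decreases.

Let $X$ be the standard clock with one change. In a flagged step from $F_i^\circ$ at time $s$, coordinate $i+1$ moves by $-1,0,1$ with probabilities $\frac18,\frac14-b_s,\frac58+b_s$. The pair $(X,Y)$ is an elliptic walk on $\Z_+^5$. We mark $\mathcal A\times\Z_+^2$.

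\textbf{Step 1: the drift of the amplitude.} Condition on $Y$. Then $X$ is a clock. On $W$, the function $R$ of \eqref{eq:R} for the standard clock has drift $\eps b_s1_{\{\h=0\}}$. Also on $W$, the height moves as a fixed birth-and-death chain $Z$ with negative drift. Let $p_0$ be its stationary probability of 0, and put
\[
 g_s(j)=\sum_{l\ge0}b_{s+l}\bigl(\P_j(Z_l=0)-p_0\bigr).
\]
Couple copies of $Z$ from $j$ and $j+1$ so that they move in parallel while both are positive, and keep their order. Whenever only the lower copy is at 0, they meet at the next step with probability at least $1/2$, and otherwise their distance can be kept equal to 1. Hence $|g_s(j+1)-g_s(j)|\le C$. Averaging over the stationary law shows that the series converges absolutely and that $|g_s(j)|\le C(1+j)$. Moreover,
\[
 g_s(j)=b_s(1_{\{j=0\}}-p_0)+\E_jg_{s+1}(Z_1).
\]
It follows that $R_s=R(X_s)+\eps g_s(\h(X_s))$ satisfies the hypotheses of Lemma~\ref{lem:growth} with $D_s=\eps p_0b_s$, uniformly in $Y$.

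\textbf{Step 2: the upper bound.} Let $1<p<\alpha$ and $\gamma=(p-1)/(2p-1)$. Put $L=t^{1-\gamma}$. From $e^{-u}\le1-u+u^p$ for $u\ge0$, we get $\E e^{\lambda(\mu-\tau)}\le e^{C\lambda^p}$ for $\lambda>0$. Apply Chernoff's bound with $\lambda$ a small multiple of $t^{-1/(2p-1)}$. The probability that $S$ increases by $cL$ over some interval in $[0,t]$ is then at most $Ct^2e^{-c't^\gamma}$. Outside this event, apply Lemma~\ref{lem:growth} and \eqref{eq:ticks}. Since $L^2/t\ge t/L=t^\gamma$, we obtain $\mathrm U(\gamma)$. Now let $p\uparrow\alpha$.

\textbf{Step 3: the lower bound.} Fix a small $\delta>0$, and put $\beta=1/\alpha+\delta$ and $\kappa=3\alpha\delta/(\alpha-1)$. For each sign, let $\sigma$ be the first return time of $Y$ at which $\pm S\ge n^\beta$. We claim that, for large $n$,
\begin{equation}\label{eq:push}
 \P\bigl(\sigma\le n/4,\ |S_\sigma|\le2n^\beta\bigr)\ge e^{-n^\kappa}.
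\end{equation}

For the sign $-$, require successive excursions to have lengths in $(n^{1/\alpha},n^\beta]$. Each requirement has probability $n^{-1+o(1)}$. At most $3n^\delta$ of them are needed, and they take time $O(n^\beta)$.

For the sign $+$, require the first $k=\lfloor n/(4\mu)\rfloor$ excursions to have length at most $\ell=n^{1/\alpha-2\delta/(\alpha-1)}$. This has probability $\exp(-n^{2\kappa/3+o(1)})$. Under this condition, \eqref{eq:tau} shows that $\sum_{l\le k}(\mu-\tau_l)$ has mean at least $k\ell^{1-\alpha+o(1)}=n^{\beta+\delta+o(1)}$. Its variance is at most $k\ell^{2-\alpha+o(1)}\le n^{2/\alpha}$. So it exceeds $n^\beta$ with conditional probability tending to 1. In that case $S_\sigma\le n^\beta+\mu$, and $S_\sigma>0$ gives $\sigma\le\mu k\le n/4$. This proves \eqref{eq:push}.

Start $X$ at $(n-3)e_i+3e_{i+1}$, and condition on the event in \eqref{eq:push}. Each of the following has probability at least $0.9$ for large $n$.
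\begin{description}
\item[(a)] The event of Lemma~\ref{lem:leg}-1 occurs.
\item[(b)] The martingale part of $R_s$ changes by at most $C\sqrt n$ up to time $2n$.
\item[(c)] $|S_s-S_\sigma|\le n^\beta/2$ for $\sigma\le s\le2n$. This follows from the Marcinkiewicz--Zygmund law of large numbers, because $\E\tau^{1/\beta}<\infty$.
\item[(d)] $|Y_{\nu'}|\le C$, where $\nu'$ is defined below.
\end{description}
In $W_i$, the pair $(x_i,x_{i-1})$ moves as a Markov chain whose transitions involve neither $Y$ nor $x_{i+1}$. So on (a), $\nu$ equals a time $\nu'\ge n-6$ that is independent of $Y$. After $\sigma$, the positive recurrent chain $Y$ starts afresh from 0, so its laws are tight. This gives (d).

On the intersection of these events there is no killing before $\nu$, and $cn^\beta\le\pm\ip\one{X_\nu-X_0}\le Cn^\beta$, since $\beta>1/2$. Adding a bounded number of prescribed steps at both ends verifies the hypothesis of Lemma~\ref{lem:chain}. As $\delta\to0$, the exponent $(1-\beta+\kappa)/(2-\beta)$ tends to $\gamma_0$.
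\end{proof}

\subsection{All exponents}

\begin{theorem}\label{thm:all}
Let $k\ge0$ be an integer.

\noindent\textbf{1.} If $k\ge1$, some walk on $\Z_+^{3k+1}$ has sharp correction exponent $k/(k+2)$.

\noindent\textbf{2.} If $k/(k+2)<\gamma<(k+1)/(k+3)$, some walk on $\Z_+^{3k+6}$ has correction exponent $\gamma$.

\noindent In particular, every $\gamma\in(0,1)$ is a correction exponent in some dimension at most $6/(1-\gamma)$. An exponent that occurs in this way also occurs in all higher dimensions.
\end{theorem}

\begin{proof}
The map $\gamma\mapsto\gamma^+$ is continuous and increasing, and
\[
 \frac1{1-\gamma^+}=\frac1{1-\gamma}+\frac12 .
\]
For part 1, extend the standard clock $k-1$ times. Proposition~\ref{prop:raise} gives a marked walk on $\Z_+^{3k}$ satisfying both $\mathrm U$ and $\mathrm L$ with exponent $k/(k+2)$.

For part 2, define $\gamma_0\in(0,1/3)$ by $1/(1-\gamma_0)=1/(1-\gamma)-k/2$. Extend the walk of Proposition~\ref{prop:small} $k$ times. The result is a marked walk on $\Z_+^{3k+5}$ satisfying $\mathrm U$ for all exponents below $\gamma$ and $\mathrm L$ for all exponents above $\gamma$.

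In both cases, apply Lemmas~\ref{lem:realize} and \ref{lem:transfer} to the killed matrix, with $B$ as in Remark~\ref{rem:start}. The dimension bound follows from $6/(1-\gamma)\ge3k+6$.

To raise the dimension, append independent copies of $Q_{1/20}$ on $\Z_+$. This leaves $\pi_n^{(1)}$ unchanged and multiplies $\pi_{n,y}$ by constants. Assumption~\ref{as2} persists, as one sees by adding terms $2^{x_j}$ to $\Phi$.
\end{proof}

\section{The Dimension Required for a Given Exponent}

We now consider an arbitrary walk satisfying Assumptions~\ref{as1} and \ref{as2}. For $d=1$ its stationary tail is exactly geometric, so let $d\ge2$. Put $\bar t=t+3$ and
\[
 \Delta_m(t)=\bar t^{\,m/(m+1)}(\log\bar t)^{1/(m+1)} .
\]

For $I\subset\{1,\dots,d\}$, let $P_I$ be the walk on $\Z_+^I\times\Z^{I^c}$ obtained by treating the coordinates outside $I$ as always positive. Put $J_I(x,y,t)=-\log P_I^t(x,y)$. For real points $x,y$, let $\cR_I(x,y)$ be the set of pairs $(a,b)\in\R^2$ such that $J_I(\lfloor x\rfloor,\lfloor y\rfloor,t)\le b$ for some $t\le a$. A scalar used in place of a pair stands for both entries. The Markov property and ellipticity give
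\begin{equation}\label{eq:concat}
 \cR_I(x,y)+\cR_I(y,w)\subset\cR_I(x,w),\qquad C(1+|x-y|)\in\cR_I(x,y).
\end{equation}

We also need a counting observation. Let $\mathcal B$ be a set of paths of length $t$ from a given point, with $\P(\mathcal B)>0$. Then some $\omega\in\mathcal B$ satisfies
\begin{equation}\label{eq:typical}
 \P(\mathcal B,\ X_u=\omega_u,\ X_{u'}=\omega_{u'})\ge\bar t^{-C}\,\P(\mathcal B)\qquad\text{for all }u\le u'\le t .
\end{equation}
Indeed, there are at most $(t+1)^2(2t+1)^{2d}$ events of this form. For large $C$, those violating the inequality cannot cover $\mathcal B$.

The following lemma rescales a journey together with its duration and cost. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:scale}
Let $|I|=m$, $J=J_I(x,y,t)<\infty$ and $0\le s\le2$.

\noindent\textbf{1.} $s(t,J)+C\Delta_m(t)\in\cR_I(sx,sy)$.

\noindent\textbf{2.} If $x_i\ge4t$ for some $i\in I$, the same holds with $\Delta_{m-1}$ in place of $\Delta_m$.
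\end{lemma}

\begin{theorem}\label{thm:converse}
There is a function $V$ on $\R_+^d$, positively homogeneous of degree one and satisfying $V(x)\ge c|x|$, such that
\[
 |\log\pi_{\lfloor x\rfloor}+V(x)|\le C\Delta_{d-1}(|x|),\qquad x\in\R_+^d .
\]
Consequently, a correction exponent $\gamma$ in dimension $d$ satisfies $\gamma\le1-1/d$.
\end{theorem}

\begin{proof}
Put $G(x)=-\log\pi_{\lfloor x\rfloor}$. Stationarity gives $P^u(x,y)\le\pi_y/\pi_x$. So $G(y)\le G(x)+b$ whenever $(a,b)\in\cR_I(x,y)$ for the full set $I$, which we now omit from the notation. In particular, $|G(x)-G(y)|\le C(1+|x-y|)$.

Let $x\ne0$ be a lattice point and $\tau$ the return time to 0. Then $\pi_x=\pi_0\sum_t\P_0(X_t=x,\tau>t)$. Assumption~\ref{as2} gives $G(x)\ge c|x|-C$. Together with $\pi_x\ge e^{-C|x|}$, it also gives $t\in[|x|,C|x|]$ such that $\mathcal B=\{X_t=x,\tau>t\}$ has probability at least $\pi_x/(C|x|)$.

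Choose $\omega$ as in \eqref{eq:typical}. The probability in \eqref{eq:typical} is bounded above by each of
\[
 Ce^{-cu}\frac{\pi_x}{\pi_{\omega_u}}\qquad\text{and}\qquad
 \frac{\pi_{\omega_u}}{\pi_0}\,P^{u'-u}(\omega_u,\omega_{u'})\,\frac{\pi_x}{\pi_{\omega_{u'}}}.
\]
The first bound gives $|\omega_u|\ge c_1u$ for $u\ge u_0:=\lceil C\log\bar t\rceil$. The second gives
\[
 J(\omega_u,\omega_{u'},u'-u)\le G(\omega_{u'})-G(\omega_u)+C\log\bar t .
\]
For large $|x|$, cut $[u_0,t]$ at the times $u_{j+1}=\min(t,u_j+\lfloor c_1u_j/4\rfloor)$. Apply Lemma~\ref{lem:scale}-2 to each piece, and note that $G(s\omega_{u_0})\le C\log\bar t$. The times $u_j$ grow geometrically, so the errors sum to $O(\Delta_{d-1}(t))$. Thus
\[
 G(sx)\le sG(x)+C\Delta_{d-1}(|x|),\qquad0\le s\le2 .
\]
After increasing $C$, this holds for all $x\in\R_+^d$.

Taking $s=2$ and $s=1/2$ gives $|G(2x)-2G(x)|\le C\Delta_{d-1}(|x|)$. Hence $V(x)=\lim_j2^{-j}G(2^jx)$ exists and satisfies the stated bounds. Also $V(sx)\le sV(x)$ for all $s\in[1/2,2]$, which implies homogeneity. Finally, $\log\pi_{n,0}=-nV(e_1)+O(\Delta_{d-1}(n))$. A correction exponent must therefore have $\log z=V(e_1)$ and $\gamma\le1-1/d$.
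\end{proof}

\section{Examples and Concluding Remarks}

We have shown that the form \eqref{eq:classical} fails on an open set of four-dimensional walks. Over all dimensions, the correction exponents fill the whole interval $(0,1)$. The least dimension $d(\gamma)$ in which $\gamma$ occurs satisfies
\[
 \frac1{1-\gamma}\le d(\gamma)\le\frac6{1-\gamma}.
\]

\textbf{Example 1.} One extension of the standard clock, followed by Lemma~\ref{lem:realize}, gives a walk on $\Z_+^7$ with $\pi_n^{(1)}=z^{-n}e^{-\Theta(\sqrt n)}$. Its transition probabilities can be taken rational, and $z$ an integer.

\textbf{Example 2.} Every exponent in $(0,1/3]$ occurs in dimension 6, and every exponent in $(0,1/2]$ occurs in dimension 9. So a continuum of stretched exponents is present in a fixed dimension.

Several questions are not settled here. Our estimates concern the logarithm of the correction and do not give an asymptotic equivalent. By analogy with \cite{ACMU}, we conjecture that $\pi_{n,y}\sim C_yn^{-5/6}e^{-cn^{1/3}}z^{-n}$ for the walks of Theorem~\ref{thm:open}. We have proved stability under perturbation only for the exponent $1/3$ in dimension four. We have not shown that four is the least dimension with a stretched exponential correction, nor determined $d(\gamma)$ exactly.

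\appendix
\section{Proof of Lemma~\ref{lem:scale}}\label{app}

We use induction on $m$, proving part 2 before part 1. For $m=0$, part 2 is empty.

\textbf{Part 2.} From a point whose $i$-th coordinate is at least $u$, the walks $P_I$ and $P_{I\setminus\{i\}}$ have the same law for $u$ steps. So $J=J_{I\setminus\{i\}}(x,y,t)$. The induction hypothesis gives a journey of $P_{I\setminus\{i\}}$ from $\lfloor sx\rfloor$ to $\lfloor sy\rfloor$ with the required cost, and with duration $t'\le st+C\Delta_{m-1}(t)$.

If $st\ge C\Delta_{m-1}(t)+1$, then $t'\le2st-1\le\lfloor sx_i\rfloor$, and this journey has the same probability under $P_I$. Otherwise $|sx-sy|\le st\le C\Delta_{m-1}(t)+1$, and \eqref{eq:concat} suffices.

\textbf{Part 1.} Choose $\omega$ as in \eqref{eq:typical}, for the walk $P_I$ from $x$ and $\mathcal B=\{X_t=y\}$. Put $\xi(u)=(u,J_I(x,\omega_u,u))$. Combining \eqref{eq:typical} with $J\le J_I(x,\omega_{u'},u')+J_I(\omega_{u'},y,t-u')$ gives, in both entries,
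\begin{equation}\label{eq:piece}
 \bigl(u'-u,\ J_I(\omega_u,\omega_{u'},u'-u)\bigr)\le\xi(u')-\xi(u)+C\log\bar t .
\end{equation}

Let $\rho=4\lceil\Delta_m(t)\rceil$. Call a time $u$ \emph{low} if all coordinates of $\omega_u$ in $I$ are less than $\rho$. For $m=0$ all times are low. We claim that if no time strictly between $u$ and $u'$ is low, then
\begin{equation}\label{eq:exc}
 a\bigl(\xi(u')-\xi(u)\bigr)+C\rho\in\cR_I(a\omega_u,a\omega_{u'}),\qquad0\le a\le2 .
\end{equation}
The first step is handled by \eqref{eq:concat} and \eqref{eq:piece}. For $m\ge1$, cut the rest into $O(\bar t/\rho)$ pieces of length at most $\rho/4$. Apply part 2 and \eqref{eq:piece} to each piece. The total error is at most
\[
 C\frac{\bar t}\rho\bigl(\Delta_{m-1}(\rho)+\log\bar t\bigr)\le C\bar t\Bigl(\frac{\log\bar t}\rho\Bigr)^{1/m}\le C\rho .
\]
This proves \eqref{eq:exc}, and it finishes the proof if there is no low time.

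Otherwise, let $u_0<\dots<u_N$ be the low times. The parts of the path before $u_0$ and after $u_N$ are covered by \eqref{eq:exc}. Let $w_j$ be $\omega_{u_j}$ with its coordinates in $I$ replaced by zero. Let $\Gamma$ be the piecewise linear curve on $[0,N]$ with $\Gamma(j)=(w_j,\xi(u_j))$.

Every increment $(w,\xi)$ of $\Gamma$ over an interval satisfies $\xi+C\rho\in\cR_I(0,w)$. To see this, split the interval into at most two fractions of unit intervals and one interval with integer endpoints. Use \eqref{eq:exc} for the fractions and \eqref{eq:piece} for the middle part. Join the three journeys using \eqref{eq:concat} and translation invariance outside $I$.

We now use the theorem of Stromquist and Woodall~\cite{SW}. Given $k$ finite non-atomic measures on an interval and $s\in[0,1]$, there is a union of at most $k$ intervals that carries the fraction $s$ of each measure. Apply this to the positive and negative variations of the coordinates of $\Gamma$. For $s\le1$, it follows that $s(\Gamma(N)-\Gamma(0))$ is a sum of at most $2(d+2)$ increments of $\Gamma$. For $1<s\le2$, one more increment suffices. Concatenating the corresponding journeys gives
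\[
 s\bigl(\xi(u_N)-\xi(u_0)\bigr)+C\rho\in\cR_I(sw_0,sw_N).
\]
Since $|w_j-\omega_{u_j}|\le\rho$, the lemma follows from \eqref{eq:concat}. \qed

\end{document}
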